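\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cZ}{\mathsf{Z}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}

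\begin{document}

\title[Nonsemisimple quantum representations in higher genus]{Decomposition of the mapping class group representations associated with the small quantum $s\ell(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of Lyubashenko's representation of the genus-$g$ mapping class group for the small quantum $s\ell(2)$ at a root of unity of odd prime order $\ell$, for all $g\geq2$. The commutant of the mapping class group is generated by the group $SL_2(\oC)$ acting through the quantum Frobenius map. Each multiplicity space is either irreducible or a nonsplit extension of two irreducible representations. The quotient is the $SO(3)$ Reshetikhin--Turaev representation times a primitive exterior power of the homology of the surface. The subrepresentation is the multiplicity space of a projective module. We find the dimensions of all constituents, and prove the irreducibility of the multiplicity spaces of projective modules also for surfaces with marked points.
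\end{abstract}

\maketitle

\section{Introduction}

A factorizable ribbon Hopf algebra gives projective representations of all mapping class groups~\cite{LM,Ly,KL}. The basic nonsemisimple example is the small quantum group $\uu=\uu_q(s\ell(2))$ at a root of unity of odd order~$\ell$. The mapping class group $\Gamma_g$ of the closed genus-$g$ surface then acts on
\[
 \sV_g=\Hom_{\uu}(\oC,\LL^{\otimes g}),
\]
where $\LL=\uu^*$ is the coadjoint module. Dehn twists have infinite order in these representations~\cite{DGGPR}, and combinatorial~\cite{Fa1} and homological~\cite{DM} models are available. We address the problem of decomposing~$\sV_g$.

For $g=1$, the space $\sV_1$ is the center of~$\uu$. Kerler~\cite{Ke1} studied this case and conjectured that it is the sum of a finite representation and of $\oC^2$ times the semisimple Reshetikhin--Turaev representation. A decomposition of this form was proved for the restricted quantum $s\ell(2)$ in~\cite{FGST1}, and for its two-parameter version in~\cite{FGST2}, by factoring the representation along the Jordan decomposition of the ribbon element. The finite summand is the Higman ideal~\cite{CW}; see~\cite{HW} for its relation to Weil representations in higher rank.

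For $g\geq2$, Kerler suggested that $\sV_g$ should have a subquotient built from the Reshetikhin--Turaev theory and the homological theory of Frohman and Nicas (see~\cite{Ke2} and~\cite[Sec.~8]{Oh}). The corresponding relation between invariants of closed $3$-manifolds was proved in~\cite{CKS}. To our knowledge, the literature contains neither the list of irreducible constituents of $\sV_g$ nor the way they are glued. We find both for prime~$\ell$.

To state the result, we let $\sR_g$ denote the $SO(3)$ Reshetikhin--Turaev representation at the same root of unity~\cite{BHMV}, with
\[
 \dim\sR_g=\Bigl(\frac{\ell}{4}\Bigr)^{g-1}\sum_{r=1}^{(\ell-1)/2}\Bigl(\sin\frac{2\pi r}{\ell}\Bigr)^{2-2g}.
\]
We write $H$ for the first complex homology of the surface and $\Lambda_0^j\subset\Lambda^jH$ for the primitive part, with $\Lambda^j_0=0$ for $j<0$. The $(k+1)$-dimensional irreducible $SL_2$-module is denoted by~$\VV_k$.

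\begin{Thm}\label{thm:main}
Let $g\geq2$, and let $\ell\geq3$ be odd.
\begin{enumerate}
\item\label{cl:seq} The quantum Frobenius map gives an $SL_2(\oC)$-action on $\sV_g$ that commutes with~$\Gamma_g$. We have $\sV_g=\bigoplus_{k\text{ even}}\VV_k\otimes\sV_{g,k}$, with exact sequences of $\Gamma_g$-representations
\begin{equation}\label{the-seq}
 0\to\sA_{g,k}\to\sV_{g,k}\to\sR_g\otimes\Lambda_0^{g-k}\to0 .
\end{equation}

\item\label{cl:dim} Let $b_k$ be the coefficient of $z^{k\ell}$ in $\bigl(\frac{z^\ell-z^{-\ell}}{z-z^{-1}}\bigr)^{2g-2}$. Then
\[
 \dim\sA_{g,k}=\ell^g(b_k-b_{k+2})-\Bigl(\tbinom{2g-2}{g-1-k}-\tbinom{2g-2}{g-3-k}\Bigr)\dim\sR_g .
\]
This is nonzero exactly when $k\ell\leq2(g-1)(\ell-1)$. In total,
\[
 \dim\sV_g=\ell^{3g-3}+3\cdot2^{2g-3}\dim\sR_g .
\]

\item\label{cl:irr} If $\ell$ is prime, the nonzero representations among the $\sA_{g,k}$ and $\sR_g\otimes\Lambda_0^{g-k}$ are irreducible and pairwise nonisomorphic.

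\item\label{cl:ext} If $\ell$ is prime and both ends of~\eqref{the-seq} are nonzero, the sequence does not split. Consequently, the commutant of $\Gamma_g$ in $\End\sV_g$ is spanned by the image of~$SL_2(\oC)$.
\end{enumerate}
\end{Thm}

For example, for prime $\ell$ the representation $\sV_2$ is the sum of three copies of $\sR_2$ and one indecomposable representation. The latter has an irreducible subrepresentation of dimension $\frac1{12}(11\ell^3+\ell)$, with the quotient $\sR_2\otimes\Lambda_0^2$.

The irreducibility of $\sA_{g,k}$ is proved by cutting the surface, and so has to be formulated for surfaces with holes. Let $\XX_1,\dots,\XX_\ell$ be the irreducible $\uu$-modules. For a module $M$, we let $\sH_s(M)$ be the space of maps $\XX_s\to M$ that factor through a projective module. A disk with $g$ handles and $n$ holes labeled by $\lambda=(s_1,\dots,s_n)$ is assigned the module
\[
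 M_\lambda=\XX_{s_1}\otimes\dots\otimes\XX_{s_n}\otimes\LL^{\otimes g}.
\]

\begin{Thm}\label{thm:holes}
Let $\ell$ be an odd prime and $g,n\geq0$. The nonzero spaces
\[
 \sA_{s,k}(M_\lambda)=\Hom_{SL_2}\bigl(\VV_k,\sH_s(M_\lambda)\bigr),
\]
for all $\lambda$, $s$, and $k$, are irreducible and pairwise nonisomorphic representations of the group generated by Dehn twists.
\end{Thm}

The space $\sA_{g,k}$ in~\eqref{the-seq} is $\sA_{1,k}(\LL^{\otimes g})$.

In the semisimple theory, Roberts~\cite{Ro2} deduced irreducibility at prime level from the fact that the operator of a curve is a polynomial in the twist along it. This fails here. Each nonsemisimple block of the center has a two-dimensional radical, and the ribbon and Casimir elements have linearly independent components in it. The two basis elements of this radical, however, factor through two different labelings of the cut surface. By induction, twists along curves in the cut surface tell these labelings apart, and this recovers the curve operators on the associated graded space. The tensor factorization of the quotient in~\eqref{the-seq} comes from the Jordan decomposition of the ribbon element, a technique due to~\cite{FGST1,FGST2} in genus one.

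In Sec.~\ref{sec:u}, we describe the modules, the center, and the ribbon element. In Sec.~\ref{sec:curves}, we recall the operators associated with curves and graphs. Theorem~\ref{thm:holes} is proved in Sec.~\ref{sec:irr} and Theorem~\ref{thm:main} in Sec.~\ref{sec:closed}, with the character calculation deferred to Appendix~\ref{app}.

\subsection*{Notation}
Throughout, $q$ is a primitive $\ell$th root of unity, $q^{1/2}=q^{(\ell+1)/2}$, and $h=\frac12(\ell-1)$. All modules are finite-dimensional. We set $[n]=(z^n-z^{-n})/(z-z^{-1})$ for a variable~$z$. The twist along a curve $c$ is represented by a specific operator $\theta_c$, and isomorphisms of projective representations are understood to intertwine these operators.

\section{The quantum group, its modules, and its center}\label{sec:u}

\subsection{The small and the big quantum groups}
Let $U$ be Lusztig's divided-power quantum $s\ell(2)$ with $K^\ell=1$. We consider only its type-$1$ modules. The elements $E$, $F$, and $K$ generate the normal Hopf subalgebra $\uu$, which has dimension $\ell^3$ and is factorizable and ribbon. Restriction from $U$ to $\uu$ is a ribbon functor. The $U$-modules with trivial $\uu$-action are identified with $SL_2$-modules by the quantum Frobenius map. Hence $\Hom_\uu(M,M')$ is an $SL_2$-module whenever $M$ and $M'$ are $U$-modules. We refer to~\cite{Lu,APW} for these facts and for those in~\ref{mods}.

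\subsection{Modules}
\subsubsection{Irreducible and projective modules}\label{mods}
The irreducible $\uu$-module $\XX_s$, $1\leq s\leq\ell$, has dimension $s$ and extends to~$U$. The irreducible $U$-modules are the $\XX_s\otimes\VV_k$. The projective cover $\PP_s$ of $\XX_s$ extends to a projective tilting $U$-module. We have $\PP_\ell=\XX_\ell$. For $s<\ell$, the module $\PP_s$ has the character $[s]+[2\ell-s]$ and the layers
\[
 \XX_s,\qquad\XX_{\ell-s}\otimes\VV_1,\qquad\XX_s .
\]
For both $U$ and $\uu$, projective modules are injective and form a tensor ideal. Projective $U$-modules remain projective over~$\uu$.

We write $\JJ=\XX_{\ell-1}$. A tilting module is determined by its character, and therefore
\begin{equation}\label{JJ}
 \JJ\otimes\JJ=\XX_1\oplus\PP_3\oplus\PP_5\oplus\dots\oplus\PP_\ell .
\end{equation}
The notation $M\approx M'$ means an isomorphism in the stable category of $U$-modules, that is, an isomorphism up to projective summands.

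\subsubsection{Projective summands}
Along with $\sH_s(M)$, we consider the quotient
\[
 \sK_s(M)=\Hom_\uu(\XX_s,M)/\sH_s(M).
\]
Both are functors of $M$, and $\sK_s$ annihilates maps that factor through a projective module.

\begin{lemma}\label{lem:split}
Every $U$-module decomposes as
\[
 M=M^0\oplus\bigoplus_{s,k}\PP_s\otimes\VV_k\otimes A_{s,k},
\]
where the $A_{s,k}$ are vector spaces and $M^0$ has no projective summand over~$\uu$. Moreover, $\sH_s(M)=\bigoplus_k\VV_k\otimes A_{s,k}$, and hence $A_{s,k}=\sA_{s,k}(M)$.
\end{lemma}

\begin{proof}
Suppose that $\PP_s$ is a summand of $M$ over~$\uu$. Composition then gives a nonzero $SL_2$-invariant pairing
\[
 \Hom_\uu(M,\PP_s)\otimes\Hom_\uu(\PP_s,M)\to\End_\uu(\PP_s)/\mathrm{rad}=\oC .
\]
We choose two irreducible submodules, both isomorphic to some $\VV_k$, on which it is nondegenerate. They define $U$-maps $\PP_s\otimes\VV_k\to M\to\PP_s\otimes\VV_k$ with an invertible composition. The decomposition follows by induction on $\dim M$.

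A map in $\sH_s(M^0)$ extends to $\PP_s$. If the map is nonzero, the extension is injective and hence splits. Thus $\sH_s(M^0)=0$.
\end{proof}

\subsection{The center and the ribbon element}
The blocks of $\uu$ are numbered by $r=0,\dots,h$. Block $0$ contains $\XX_\ell$, and block $r\geq1$ contains $\XX_r$ and $\XX_{\ell-r}$. The center $\cZ$ has a basis consisting of the block idempotents $e_r$ and of elements $w_1,\dots,w_{\ell-1}$ with $w_sw_t=0$~\cite{Ke1}. The element $w_s$ maps the top of $\PP_s$ onto its socle and annihilates $\PP_t$ for $t\neq s$.

For a module $Y$, we let $\chi(Y)\in\cZ$ be the Drinfeld image of its $q$-character, that is, the operator of encircling a strand by a $Y$-colored loop. The Casimir element is $C=\chi(\XX_2)$. The central element acting as the ribbon twist is denoted by~$\theta$.

The next formulas are known (cf.~\cite{Ke1,FGST1}). We include a derivation because we need the precise coefficients.

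\begin{prop}\label{prop:ribbon}
The $w_s$ can be normalized such that
\begin{gather*}
 C=\bar C+\sum_{s=1}^{\ell-1}w_s,\qquad
 \bar C=\sum_{r=0}^h(q^r+q^{-r})e_r,\\
 \theta=\bar\theta\,(1+N),\qquad
 \bar\theta=\sum_{r=0}^hq^{(r^2-1)/2}e_r,\qquad
 N=\sum_{s=1}^{\ell-1}\alpha_sw_s,
\end{gather*}
where $\alpha_s=(s-\ell)/(q^s-q^{-s})$.
\end{prop}

\begin{proof}
The semisimple parts are the eigenvalues on the~$\XX_s$. We put $t=qe^\varepsilon$ and lift the tilting module $\PP_s$, $s<\ell$, to the quantum group with the parameter $t$ over $R=\oC[[\varepsilon]]$. The endomorphism ring of the lift is local. It embeds into $R\times R$ by its action on the Weyl factors of dimensions $s$ and $2\ell-s$. Under this embedding,
\[
 C-t^s-t^{-s}=(0,\delta),\qquad t^{-(s^2-1)/2}\theta-1=(0,\delta'),
\]
where
\begin{align*}
 \delta&=(t^\ell-t^{-\ell})(t^{\ell-s}-t^{s-\ell})=2\ell(q^{-s}-q^s)\varepsilon+O(\varepsilon^2),\\
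 \delta'&=t^{2\ell(\ell-s)}-1=2\ell(\ell-s)\varepsilon+O(\varepsilon^2).
\end{align*}
If $(0,\delta)$ acted by zero modulo $\varepsilon$, then $(0,1)$ would be an endomorphism, contrary to locality. So we can take its reduction as the action of $w_s$. Then $\alpha_s=\lim_{\varepsilon\to0}\delta'/\delta$.
\end{proof}

For prime $\ell$, the $h+1$ eigenvalues of $\bar\theta$ are distinct. In that case, \emph{all the $e_r$, and hence also $\bar C$ and the $e_rN$, are polynomials in~$\theta$}.

\begin{lemma}\label{lem:w}
Let $M$ be a $\uu$-module.
\begin{enumerate}
\item The action of $w_s$ on $M$ factors through a projective module, and $w_sM$ is spanned by the images of the maps in $\sH_s(M)$.
\item A vector annihilated by $N$ is annihilated by every $w_s$.
\item If $M$ is a $U$-module, then $\cZ$ acts by $U$-endomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w_sM\neq0$, then some map $\PP_s\to M$ is nonzero on the socle and therefore splits. So $w_s$ annihilates every indecomposable $\uu$-module except $\PP_s$, which gives~(1). The spaces $w_sM$ lie in different isotypic components of the socle, and $\alpha_s\neq0$. This gives~(2).

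For~(3), note that $C$ is $U$-linear and the $e_r$ are polynomials in~$C$. On each summand in Lemma~\ref{lem:split}, the element $w_s$ acts either by zero or as $C-\bar C$.
\end{proof}

\subsection{The coadjoint module}\label{coend}
The space $\LL=\uu^*$ is a $\uu\otimes\uu$-module, and taking matrix coefficients gives $\uu\otimes\uu$-maps $i_Y:Y^*\otimes Y\to\LL$. The diagonal action is the coadjoint one. It extends to $U$, and $i_Y$ is $U$-linear when $Y$ is a $U$-module. The images of the $i_Y$ for $Y=\XX_2^{\otimes m}$, $m\geq0$, span~$\LL$. By the PBW theorem, the character of $\LL$ is $\ell\,[\ell]^2$.

The center acts on $\LL$ by \emph{multiplication}, $z\cdot i_Y(\xi\otimes y)=i_Y(\xi\otimes zy)$, and this action is $U$-linear. We have $\Hom_\uu(\LL,\oC)=\cZ$. The space of $q$-characters $\Ch=\Hom_\uu(\oC,\LL)$ is a free $\cZ$-module of rank one, by the Radford isomorphism.

The annihilator of $w_s$ in $\uu$ is the kernel of $\uu\to\End\XX_s$. So the image of multiplication by $w_s$ consists of the matrix coefficients of~$\XX_s$, and this multiplication factors as
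\begin{equation}\label{factor}
 \LL\xrightarrow{\ \pi_s\ }\XX_s^*\otimes\XX_s\xrightarrow{\ i_s\ }\LL .
\end{equation}
Both maps are $\uu\otimes\uu$-linear and $U$-linear. The $i_s=i_{\XX_s}$ are injective, and their images are linearly independent.

\section{Curves, graphs, and Dehn twists}\label{sec:curves}

\subsection{The operators}\label{ops}
A \emph{standard surface} $\Sigma$ is a disk with a row of holes and handles. Its outer boundary is denoted by~$\partial$. When the holes are labeled by modules, we assign to $\Sigma$ the tensor product $M$, taken along the row, of these labels and of one copy of $\LL$ for each handle. An orientation-preserving homeomorphism $f$ of standard surfaces that fixes $\partial$ and respects the labels and boundary parametrizations induces a module isomorphism $\rho(f)$, defined up to a scalar~\cite{Ly}. For a surface without holes, the resulting projective action on $\sV_g$ factors through~$\Gamma_g$.

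We use the following standard properties of this construction; see~\cite{Ly,KL} for its topological form and~\cite{Fa1,Fa2} for its form in terms of holonomies.
\begin{itemize}
\item[(S1)] A colored ribbon graph in $\Sigma\times[0,1]$ whose ends lie over a fixed segment of $\partial$ defines a $\uu$-map $Y\otimes M\to M$, where $Y$ is the tensor product of the end colors. The assignment respects skein relations and takes stacking to composition.

\item[(S2)] Each simple closed curve $c$ gives an algebra map $\cZ\to\End_\uu M$, $z\mapsto z_c$, obtained by coloring $c$ by the $q$-character with Drinfeld image~$z$. In particular, $C_c$ is the operator of the $\XX_2$-colored curve. The Dehn twist along $c$ acts as $\theta_c$, for a suitable convention on its direction. Conjugation by $\rho(f)$ takes $z_c$ to $z_{f(c)}$, and acts in the same way on operators of closed graphs.

\item[(S3)] Let $c$ enclose an initial part $\Sigma'$ of the row, so that $M=M'\otimes M''$. Then $z_c$ is the action of $z$ on~$M'$. Curves in $\Sigma'$ act through the factor~$M'$.

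\item[(S4)] Let $c$ be the meridian of a handle. Then $z_c$ is multiplication by $z$ in the corresponding factor~$\LL$. Cutting along $c$ replaces the handle with two holes. For a curve $d$ in the cut surface, $z_d$ is defined for, and natural in, any $\uu\otimes\uu$-module placed in these two holes. The operator $z_d$ on $M$ is obtained by taking this module to be~$\LL$.

\item[(S5)] Consider all labelings $\lambda$ by irreducible modules at once. The operators obtained from graphs in (S1) by fixing a vector in $Y$ span $\bigoplus_\lambda\End_\oC M_\lambda$.
\end{itemize}
Property (S5) is a consequence of the Alekseev isomorphism between the holonomy algebra and $\uu^{\otimes n}\otimes\End(\LL^{\otimes g})$~\cite{Al,Fa1}, because $\uu$ maps onto $\bigoplus_s\End\XX_s$.

Suppose that the labels, colors, and coupons are taken from the category of $U$-modules. Then the operators in (S1) are $U$-linear, because they are built from braidings, dualities, coupons, and the maps~$i_Y$. The same holds for all the~$z_c$, since $\Ch$ consists of $U$-invariants by Lemma~\ref{lem:w}(3) and the $U$-linearity of the Drinfeld map. In particular, $SL_2$ commutes with the Dehn twists.

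\subsection{Maps that factor through projective modules}

\begin{lemma}\label{lem:negl}
The operator of a closed graph with an edge colored by a projective module factors through a projective module. For every curve $c$, the operators $C_c$ and $\bar C_c$ coincide on $\sK_s(M)$.
\end{lemma}

\begin{proof}
We pull an edge colored by a projective module $P$ to $\partial$ and cut it there. This factors the operator through $P^*\otimes P\otimes M$.

The element $\chi(\XX_\ell)$ is the Chebyshev polynomial in $C$ that takes $z+z^{-1}$ to $[\ell]$. This polynomial has simple roots, and $\chi(\XX_\ell)_c$ vanishes on $\sK_s(M)$. So $C_c$ is diagonalizable there.
\end{proof}

\begin{prop}\label{prop:dense}
For each labeling $\lambda$ by irreducible modules, let $\varphi_\lambda\in\End_UM_\lambda$ factor through a projective $U$-module. Then there is a noncommutative polynomial in the $C_c$ that acts as $\varphi_\lambda$ on every~$M_\lambda$.
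\end{prop}

\begin{proof}
Let $A=\bigoplus_\lambda\End_\oC M_\lambda$, regarded as a $U$-module. An $\XX_2$-colored tangle with $m$ ends gives a $U$-map $\XX_2^{\otimes m}\to A$. Matrix coefficients of tensor powers of $\XX_2$ span~$\LL$. So by (S5), finitely many such tangles give a surjection
\[
 T=\bigoplus_i\XX_2^{\otimes m_i}\to A .
\]
If $\varphi_\lambda$ factors through $P_\lambda$, then the invariant vector $(\varphi_\lambda):\oC\to A$ factors through the projective module $\bigoplus_\lambda P_\lambda\otimes P_\lambda^*$. It therefore lifts to a $U$-invariant vector of~$T$.

The $U$-invariants in $\XX_2^{\otimes m}$ are spanned by crossingless matchings~\cite{DPS}. Hence $(\varphi_\lambda)$ is a linear combination of operators of closed $\XX_2$-colored links. Resolving the crossings turns each link into a combination of products of simple closed curves.
\end{proof}

\section{Irreducibility}\label{sec:irr}

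In this section, $\ell$ is prime. A \emph{twist polynomial} on $\Sigma$ is a noncommutative polynomial in the $\theta_c$, where $c$ ranges over the simple closed curves in~$\Sigma$. We set
\[
 \mathscr{G}(\Sigma)=\bigoplus_{\lambda,s}\bigl(\sH_s(M_\lambda)\oplus\sK_s(M_\lambda)\bigr),
\]
with $\lambda$ ranging over all labelings by irreducible modules.

\subsection{Curve operators from Dehn twists}

\begin{prop}\label{prop:key}
Let $\Sigma$ be a standard surface.
\begin{enumerate}
\item Each $C_c$ acts on $\mathscr{G}(\Sigma)$ as a twist polynomial.
\item Choose an endomorphism of each $\sA_{s,k}(M_\lambda)$. There is a twist polynomial that induces all these endomorphisms and vanishes on every $\sK_s(M_\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first note that (1) implies~(2). In the decomposition of Lemma~\ref{lem:split}, we let $\varphi_\lambda$ vanish on $M_\lambda^0$ and act by the chosen endomorphisms on the multiplicity spaces. It factors through a projective module, so it vanishes on every $\sK_s(M_\lambda)$. By Proposition~\ref{prop:dense}, it is given by a polynomial in the~$C_c$.

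We prove (1) by induction on $3g+n$. Since $\bar C_c$ is a twist polynomial, only $\sum_sw_{s,c}$ has to be treated. For $1\leq s\leq\ell-1$, the element
\[
 N_s=\alpha_sw_s+\alpha_{\ell-s}w_{\ell-s}
\]
is a polynomial in~$\theta$. By (S2), we may replace $c$ with its image under a homeomorphism of standard surfaces. This leaves three cases.

\emph{The curve is isotopic to $\partial$.} By (S3), $w_{s,c}$ is the action of $w_s$ on $M_\lambda$. It annihilates the image of any map from an irreducible module, and so vanishes on $\mathscr{G}(\Sigma)$. This case includes the disk, which starts the induction.

\emph{The curve encloses a proper initial part $\Sigma'$ of the row.} We write $M_\lambda=M'\otimes M''$. By (2) for $\Sigma'$, there is a twist polynomial $D_s$ on $\Sigma'$ that is the identity on $\sH_s(M')$ and zero on $\sH_{\ell-s}(M')$, for all labelings. By Lemma~\ref{lem:w}(1), $D_s$ is the identity on $w_sM'$ and zero on $w_{\ell-s}M'$. Hence
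\[
 D_sN_{s,c}=\alpha_sw_{s,c}
\]
on all of $M_\lambda$. Since $\alpha_s\neq0$, each $w_{s,c}$ is a twist polynomial.

\emph{The curve is a meridian.} The cut surface $\Sigma'$ has $g-1$ handles and $n+2$ holes, so the induction hypothesis applies to it. Let $M_\lambda^{(s)}$ be obtained from $M_\lambda$ by replacing the relevant factor $\LL$ with $\XX_s^*\otimes\XX_s$. By~(2) for $\Sigma'$, there is a twist polynomial $D_s$ on $\Sigma'$ such that, for all $\lambda$ and $t$,
\begin{itemize}
\item $D_s$ is the identity on $\sH_t(M_\lambda^{(s)})$;
\item $D_s$ vanishes on $\sH_t(M_\lambda^{(\ell-s)})$, $\sK_t(M_\lambda^{(s)})$, and $\sK_t(M_\lambda^{(\ell-s)})$.
\end{itemize}
We regard $D_s$ as a twist polynomial on~$\Sigma$. By (S4) and~\eqref{factor},
\[
 D_sN_{s,c}=\alpha_s\,i_sD_s\pi_s+\alpha_{\ell-s}\,i_{\ell-s}D_s\pi_{\ell-s}.
\]
Because $\sH_t$ and $\sK_t$ are functors, this operator equals $\alpha_sw_{s,c}$ on $\sH_t(M_\lambda)$ and vanishes on $\sK_t(M_\lambda)$. By Lemma~\ref{lem:negl}, $\sum_sw_{s,c}$ also vanishes on $\sK_t(M_\lambda)$. Therefore
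\[
 \sum_sw_{s,c}=\sum_s\alpha_s^{-1}D_sN_{s,c}\quad\text{on }\mathscr{G}(\Sigma).\qedhere
\]
\end{proof}

Theorem~\ref{thm:holes} follows at once from part~(2).

\section{The representation on $\sV_g$}\label{sec:closed}

We now take $M=\LL^{\otimes g}$, and let $m_1,\dots,m_g$ be the meridians of the handles. We have
\[
 0\to\sH_1(M)\to\sV_g\to\sK_1(M)\to0 .
\]
All weights of $M$ are even, so only the $\VV_k$ with even $k$ occur in $\sV_g$. In~\ref{principal} and~\ref{factorization}, $\ell$ need not be prime.

\subsection{The principal block of $\LL$}\label{principal}
We set $\BB=e_1\cdot\LL$. The first statement below is part of Ostrik's decomposition of the adjoint representation~\cite{Os}; we give a direct argument.

\begin{lemma}\label{lem:B}
We have $\BB\approx(\oC^2\otimes\XX_1)\oplus(\JJ\otimes\VV_1)$. In the stable category, multiplication by $N$ is a nonzero nilpotent operator on $\oC^2$ and vanishes on $\JJ\otimes\VV_1$.
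\end{lemma}

\begin{proof}
We write $Y=\JJ\otimes\VV_1$. The Cartan matrix of the block has all entries equal to~$2$. Hence, as a $\uu\otimes\uu$-module, $\BB$ has each $\XX_s^*\otimes\XX_t$ with $s,t\in\{1,\ell-1\}$ twice as a composition factor.

Let $S$ and $K$ be the image and the kernel of multiplication by $w_1+w_{\ell-1}$ on~$\BB$. Then $S\subset K$. By~\eqref{factor} and~\eqref{JJ},
\[
 S\simeq\BB/K\simeq\XX_1\oplus\XX_1\oplus P,\qquad P=\PP_3\oplus\PP_5\oplus\dots\oplus\PP_\ell .
\]
Over $\uu$, the module $K/S$ has four composition factors, all equal to~$\JJ$. Its weights are even and at most $2\ell-2$, so over $U$ it has two factors~$Y$. Splitting off the two copies of $P$, we get $\BB=P\oplus P\oplus\BB'$, where $\BB'$ has four factors $\XX_1$ and two factors~$Y$.

The $q$-character of $\PP_1$ is a nonzero element of $\sH_1(\BB)$. By Lemma~\ref{lem:split} and the list of composition factors, $\BB'=\PP_1\oplus\BB''$, where $\BB''$ has the factors $\XX_1$, $\XX_1$, and~$Y$. By~\ref{coend}, both $\Hom_\uu(\oC,\BB)$ and $\Hom_\uu(\BB,\oC)$ have dimension $\dim e_1\cZ=3$. So $\BB''$ has a two-dimensional trivial submodule and a two-dimensional trivial quotient. The kernel of the quotient map is $Y$, and therefore $\BB''=\XX_1\oplus\XX_1\oplus Y$.

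Being nilpotent and $U$-linear, $N$ vanishes on $Y$ in the stable category. Let $x$ generate $e_1\Ch$ over $\cZ$, so that $x$, $w_1x$, $w_{\ell-1}x$ is a basis of $e_1\Ch$. By Lemma~\ref{lem:negl}, applied to the meridian, the line $\sH_1(\BB)$ is spanned by $(w_1+w_{\ell-1})x$. By Proposition~\ref{prop:ribbon}, $\alpha_1\neq\alpha_{\ell-1}$. So $Nx$ is nonzero in $\sK_1(\BB)=\oC^2$.
\end{proof}

Since $\JJ\otimes\JJ\approx\XX_1$, it follows that
\begin{equation}\label{Bg}
 \BB^{\otimes g}\approx(\XX_1\otimes\sE^+)\oplus(\JJ\otimes\sE^-),\qquad
 \sE^\pm=\bigoplus_{(-1)^{|I|}=\pm1}\VV_1^{\otimes I}\otimes(\oC^2)^{\otimes I^c},
\end{equation}
where $I$ ranges over the subsets of $\{1,\dots,g\}$.

The exterior algebra $\Lambda H$ has the same description. It is the tensor product over the handles of the spaces $(\Lambda^0H_i\oplus\Lambda^2H_i)\oplus H_i$, and the Lefschetz $SL_2$ acts on the first summand as on $\VV_1$. The Lefschetz decomposition then gives
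\begin{equation}\label{Lef}
 \sE^\pm\simeq\bigoplus_{(-1)^k=\pm1}\VV_k\otimes\Lambda_0^{g-k}.
\end{equation}
This isomorphism can be chosen to take the operators $N_{m_i}$ to the logarithms of the transvections along the~$m_i$.

\subsection{Factorization of the quotient}\label{factorization}
Let $\mathscr{S}$ be the category of tilting $U$-modules with even weights, modulo the maps that factor through projective modules. It is the $SO(3)$ modular category, with the irreducible objects $\XX_1,\XX_3,\dots,\XX_{\ell-2}$.

We recall the structure of its skein algebra on the disk with $g$ handles~\cite{AS,Ro1,BHMV}. This algebra is the direct sum, over the colors of $\partial$, of the endomorphism algebras of the Reshetikhin--Turaev spaces. The summand for the trivial color is $\End\sR_g$. Each $e_r$ is a polynomial in $\chi(\XX_3)=C^2-1$, so $e_{r,c}$ defines an element of this skein algebra. For $r\geq1$, it is the projector onto the color of $c$ that lies in block~$r$. Accordingly, $\bar\theta_c$ is the Reshetikhin--Turaev twist, and conjugation by it acts on graphs as the Dehn twist along~$c$.

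\begin{lemma}\label{lem:fact}
We have $e_{1,\partial}M\approx\sR_g\otimes\BB^{\otimes g}$, and hence $\sK_1(M)=\sR_g\otimes\sE^+$. On the latter space,
\[
 \theta_c=\bar\theta_c\otimes(1+n_c),\qquad n_c^2=0,
\]
and $n_c=0$ if $c$ is separating.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:negl}, the skein algebra of $\mathscr{S}$ acts on $M$ in the stable category. So the matrix algebra $\End\sR_g$ acts unitally on $e_{1,\partial}M$. The product $\prod_ie_{1,m_i}$ is a rank-one idempotent of $\End\sR_g$, since it projects onto the empty handlebody. Its image in $M$ is $\BB^{\otimes g}$. This proves the first statement, and the formula for $\sK_1(M)$ follows from~\eqref{Bg}.

Conjugations by $\theta_c$ and by $\bar\theta_c$ agree on $\End\sR_g$. Hence $N_c$ commutes with $\End\sR_g$ on $\sK_1(M)$, and $N_c=1\otimes n_c$. We have $n_c^2=0$ because $N^2=0$. For separating $c$, we have $n_c=0$ by (S3) and Lemma~\ref{lem:w}(1).
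\end{proof}

Thus the operators $1+n_c$ define a projective representation of $\Gamma_g$ on each space $\sE_k=\Hom_{SL_2}(\VV_k,\sE^+)$.

\begin{lemma}\label{lem:sp}
For even $k$, the representation $\sE_k$ is isomorphic to $\Lambda_0^{g-k}$.
\end{lemma}

\begin{proof}
Two proportional unipotent operators are equal. So any relation saying that one twist is a conjugate of another holds exactly for the $1+n_c$. In particular, the commutation and braid relations hold exactly.

Let $A$ and $B$ be the operators of the meridian and the longitude of one handle. They satisfy $ABA=BAB$ and $(A-1)^2=(B-1)^2=0$. These relations define the Hecke algebra of $S_3$ at the parameter $-1$, which is $\mathrm{Mat}_2(\oC)\oplus\oC[y]/(y^2)$. The first summand gives the standard representation of $SL_2(\oZ)$, and $A=B=1+y$ in the second. The operator $(AB)^6$ represents a separating twist and is therefore scalar, which forces $y$ to act by zero.

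So $\sE_k$ is a representation of $SL_2(\oC)^g$, and is a sum of modules $\bigotimes_{i\in I}H_i$. Their multiplicities are determined by the ranks of the products of the $n_{m_i}$. By~\eqref{Lef}, we conclude that $\sE_k\simeq\Lambda_0^{g-k}$ as an $SL_2(\oC)^g$-module.

The Torelli group is generated by separating twists and bounding pair maps~\cite{Po}. Its quotient by the subgroup generated by separating twists is abelian~\cite{Jo} (and is trivial for $g=2$). Bounding pair maps act on $\sE_k$ unipotently. Their operators commute up to scalars, and hence commute. They thus generate a normal unipotent subgroup, which acts trivially on every composition factor of~$\sE_k$.

Each composition factor is therefore a projective representation of $Sp_{2g}(\oZ)$ in which transvections are unipotent. For $g\geq2$, every finite-dimensional complex representation of $Sp_{2g}(\oZ)$ agrees on a finite-index subgroup with a rational representation of $Sp_{2g}(\oC)$~\cite{BMS,Ma}. We apply this to the adjoint action on the endomorphisms of the composition factor. Two unipotent operators with the same positive power are equal, so the two representations agree on all transvections. Since $Sp_{2g}(\oC)$ is simply connected, the composition factor is itself a rational representation, with $1+n_c$ acting as the transvection along~$c$.

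Finally, $SL_2(\oC)^g$ contains a maximal torus of $Sp_{2g}(\oC)$. So the sum of the composition factors has the character of the irreducible module $\Lambda_0^{g-k}$.
\end{proof}

This proves Claim~\ref{cl:seq} of Theorem~\ref{thm:main}. Claim~\ref{cl:dim} is proved in Appendix~\ref{app}.

\subsubsection{Proof of Claim~\ref{cl:irr}}
By Proposition~\ref{prop:key}(2), the nonzero $\sA_{g,k}$ are irreducible, pairwise nonisomorphic, and not isomorphic to any subquotient of $\sK_1(M)$.

A closed graph colored by tilting modules is a linear combination of $\XX_2$-colored links. So by Proposition~\ref{prop:key}(1), twist polynomials give all of $\End\sR_g\otimes1$ on $\sK_1(M)$. They also give the operators $1\otimes n_c$. The rest of the claim now follows from Lemma~\ref{lem:sp}.

\subsection{The extensions}
We prove Claim~\ref{cl:ext}. By Claim~\ref{cl:dim}, $\sA_{2,2}=0$. So it suffices to consider even $k\leq g$ with $(g,k)\neq(2,2)$, and then $2g-k\geq4$. We put $j=g-k$ and identify $\sV_{g,k}$ with $\Hom_U(\VV_k,M)$.

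Let $\Sigma'$ be obtained by cutting along $m_1,\dots,m_j$. We set
\[
 M'=(\JJ^*\otimes\JJ)^{\otimes j}\otimes\LL^{\otimes k},\qquad
 \Pi=\pi_{\ell-1}^{\otimes j}\otimes\id:M\to M',\qquad
 \Xi=\prod_{i=1}^j(e_1N)_{m_i}.
\]
By (S4), both $\Pi$ and $\Xi$ commute with the operators of curves in~$\Sigma'$. Expanding $\Xi$ by~\eqref{factor} gives a sum of $2^j$ maps with linearly independent images. Each of them factors through the module of a labeling of $\Sigma'$, and one of them is a nonzero multiple of $(i_{\ell-1}^{\otimes j}\otimes\id)\Pi$. Therefore
\begin{equation}\label{kers}
 \ker\Xi\subset\ker\Pi .
\end{equation}

Suppose that $Q\subset\sV_{g,k}$ is an invariant complement to $\sA_{g,k}$. Then $Q'=\Pi Q$ is a subspace of $\Hom_U(\VV_k,M')$ stable under the twist polynomials on~$\Sigma'$. We establish three properties of $Q'$ and show that they are incompatible.

\subsubsection{$Q'$ is nonzero}
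Let $x$ be as in the proof of Lemma~\ref{lem:B}. Since $w_{\ell-1}x\neq0$, the map $\pi_{\ell-1}x:\oC\to\JJ^*\otimes\JJ$ is nonzero. By~\eqref{JJ}, it is a stable isomorphism. By~\eqref{Bg}, there is a map $y:\VV_k\to\LL^{\otimes k}$ that is nonzero in the stable category. Then $\Pi(x^{\otimes j}\otimes y)$ is also nonzero there. But $x^{\otimes j}\otimes y$ differs from an element of $Q$ by a map that factors through a projective module. Hence $Q'\neq0$.

\subsubsection{$Q'$ is stable under all $C_d$ with $d\subset\Sigma'$}\label{stable}
We have $Q\simeq\sR_g\otimes\Lambda_0^j$. The image of $n_{m_1}\cdots n_{m_j}$ on $\Lambda^jH$ is the line spanned by $m_1\wedge\dots\wedge m_j$. The nilpotent operator $n_d$ preserves this line and so annihilates it. Thus $\Xi N_dQ=0$, and~\eqref{kers} gives $N_dQ'=0$.

By (S2)--(S4), the action $z\mapsto z_d$ on $M'$ extends to an action of~$\uu$. So Lemma~\ref{lem:w}(2) shows that every $w_{s,d}$ annihilates $Q'$. Hence $C_d$ acts on $Q'$ as the twist polynomial $\bar C_d$.

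\subsubsection{$Q'$ meets $\sA_{1,k}(M')$ trivially}\label{meets}
By Proposition~\ref{prop:key}(2), there is a twist polynomial $D$ on $\Sigma'$ that is the identity on all the spaces $\sH_s$ and zero on all the spaces $\sK_s$, for all labelings of~$\Sigma'$. Since $\Xi$ is a sum of maps that factor through such labelings, $\Xi D$ vanishes on $\sK_1(M)$. It is a twist polynomial, so it also vanishes on~$Q$. By~\eqref{kers}, $DQ'=0$, which proves the assertion.

\subsubsection{The contradiction}
By Lemma~\ref{lem:B}, $\JJ\otimes\VV_1$ is a summand of $\LL$. So $\JJ^{\otimes(2g-k)}\otimes\VV_k$ is a summand of~$M'$. Because $2g-k$ is even and at least $4$, formula~\eqref{JJ} shows that $\JJ^{\otimes(2g-k)}$ has the summand $\XX_\ell\otimes\XX_\ell$, and hence the summand~$\PP_1$. Thus $\PP_1\otimes\VV_k$ is a summand of~$M'$.

We take a nonzero $f\in Q'$. It embeds $\VV_k$ into~$M'$. Since $\PP_1\otimes\VV_k$ is injective, the inclusion $\VV_k\subset\PP_1\otimes\VV_k$ extends along $f$ to~$M'$. We obtain an endomorphism
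\[
 \varphi:M'\to\PP_1\otimes\VV_k\hookrightarrow M'
\]
with $0\neq\varphi f\in\sA_{1,k}(M')$. By Proposition~\ref{prop:dense} and~\ref{stable}, $\varphi f\in Q'$. This contradicts~\ref{meets}, and so~\eqref{the-seq} does not split.

By Claim~\ref{cl:irr}, each nonzero $\sV_{g,k}$ now has only scalar endomorphisms, and there are no nonzero maps between the $\sV_{g,k}$ with different~$k$. The commutant of $\Gamma_g$ is therefore the sum of the corresponding $\End\VV_k$. This completes the proof of Claim~\ref{cl:ext}.

\begin{rem}
For $g\geq2$, every twist along an essential curve already has infinite order on $\sA_{g,0}$. For a separating curve, both $M'$ and $M''$ in (S3) have the summand $\PP_1$, and $N\otimes1$ does not annihilate the coevaluation in $\PP_1\otimes\PP_1^*$. For a meridian, $N$ does not annihilate $x\otimes y$, where $y$ spans the socle of a summand $\PP_1$ of $\LL^{\otimes(g-1)}$.
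\end{rem}

\section{Conclusions}
For prime $\ell$ and $g\geq2$, the representation $\sV_g$ is never completely reducible, and its indecomposable summands have length at most two. For composite odd $\ell$, we have proved only the exact sequence and the dimension formulas. The eigenvalues of the ribbon element no longer separate the blocks in that case, and irreducibility has to be reconsidered. It would also be interesting to find the Zariski closures and the kernels of the representations~$\sA_{g,k}$.

\appendix
\section{Dimensions}\label{app}

\subsection{A functional on characters}
We fix an even $k\geq0$. For a character $\psi(z)$, we let $\mu_k(\psi)$ be the sum of the coefficients of $z^{i\ell}$ in $(z-z^{-1})^2\psi$ over even $i>k$.

We set $x=z^\ell$ and write $[n]_x$ for $[n]$ with $z$ replaced by~$x$. The character of $\VV_j$ is $[j+1]_x$. For $s<\ell$, that of $\PP_s\otimes\VV_j$ is $(z^{\ell-s}+z^{s-\ell})[(j+1)\ell]$. The part of $(z-z^{-1})^2\psi$ that is a Laurent polynomial in $x$ is therefore
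\[
 \begin{array}{ll}
 (x^{j+1}-x^{-j-1})(x-x^{-1})&\text{for }\PP_1\otimes\VV_j,\\[2pt]
 -2[j+1]_x&\text{for }\XX_1\otimes\VV_j,\\[2pt]
 (x+x^{-1})[j+1]_x&\text{for }\JJ\otimes\VV_j,
 \end{array}
\]
and it vanishes for all other $\PP_s\otimes\VV_j$ and $\XX_s\otimes\VV_j$.

In a module with even weights, $j$ is even in the first two lines and odd in the third. Then $\mu_k$ equals $\delta_{jk}$ in the first line. In the other two, it equals $(-1)^{j+1}(j-k)$ for $j>k$ and is zero otherwise.

\subsection{Proof of Claim~\ref{cl:dim}}
The character of $M=\LL^{\otimes g}$ is $\ell^g[\ell]^{2g}$, and
\[
 (z-z^{-1})^2[\ell]^{2g}=(x-x^{-1})^2[\ell]^{2g-2}.
\]
Summing the second differences $b_{i-2}-2b_i+b_{i+2}$ over even $i>k$ gives
\[
 \mu_k(M)=\ell^g(b_k-b_{k+2}).
\]

On the other hand, $\mu_k$ vanishes outside the principal block. The nonprojective part of $M$ in that block is given by Lemma~\ref{lem:fact}, \eqref{Bg}, and~\eqref{Lef}. Hence
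\[
 \mu_k(M)=\dim\sA_{g,k}+\dim\sR_g\sum_{j>k}(-1)^{j+1}(j-k)\dim\Lambda_0^{g-j}.
\]
For $i\leq g$, $\dim\Lambda_0^i$ is the coefficient of $y^i$ in $(1+y)^{2g}(1-y^2)$. Also, $\sum_{t\geq1}(-1)^{t+1}ty^t=y/(1+y)^2$. So the last sum is the coefficient of $y^{g-1-k}$ in $(1+y)^{2g-2}(1-y^2)$. This is the stated formula for $\dim\sA_{g,k}$.

The highest weight of $\PP_1\otimes\VV_k$ is $(k+2)\ell-2$, and that of $M$ is $2g(\ell-1)$. So $\sA_{g,k}=0$ if $k\ell>2(g-1)(\ell-1)$. For the converse, note that $M$ has the projective summand $\XX_\ell^{\otimes2g}$, in which $\PP_1\otimes\VV_k$ has multiplicity $b_k-b_{k+2}$. This number is at least the multiplicity of $[k\ell+1]$ in $[\ell]^{2g-2}$. By the Clebsch--Gordan rule, the latter is positive when $k\ell\leq2(g-1)(\ell-1)$.

For the total dimension, we average $[\ell]^{2g-2}$ over the $\ell$th roots of unity and obtain
\[
 \sum_{k\geq0\text{ even}}(k+1)(b_k-b_{k+2})=\sum_{i\in2\oZ}b_i=\ell^{2g-3}.
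\]
By the Lefschetz decomposition in genus $g-1$,
\[
 \sum_{k\geq0\text{ even}}(k+1)\Bigl(\tbinom{2g-2}{g-1-k}-\tbinom{2g-2}{g-3-k}\Bigr)=2^{2g-3}.
\]
Thus $\dim\sH_1(M)=\ell^{3g-3}-2^{2g-3}\dim\sR_g$. Adding $\dim\sK_1(M)=2^{2g-1}\dim\sR_g$ gives the formula for $\dim\sV_g$.

\end{document}
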